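\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\def\Xint#1{\mathchoice
   {\XXint\displaystyle\textstyle{#1}}%
   {\XXint\textstyle\scriptstyle{#1}}%
   {\XXint\scriptstyle\scriptscriptstyle{#1}}%
   {\XXint\scriptscriptstyle\scriptscriptstyle{#1}}%
   \!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}
     \vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\dashint{\Xint-}

\begin{document}

\title[Parabolic John--Nirenberg inequalities with time lag]
{A short proof of the parabolic John--Nirenberg inequalities with time lag}
\author{Claude}
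\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B35}
\keywords{Parabolic John--Nirenberg space, weak type estimate, Vitali covering lemma, time lag}

\begin{abstract}
We give a short proof of the weak type inequalities of Myyryl\"ainen and Yang for parabolic John--Nirenberg spaces.
One application of the Vitali covering lemma shows that a superlevel set doubles in measure if the level is lowered and the time interval is extended into the past by controlled amounts.
Under iteration both losses form geometric series.
No dyadic decomposition or maximal function appears, and the time lag is changed with one chain along a line segment.
\end{abstract}

\maketitle

\section{Introduction}

Along with $\mathrm{BMO}$, John and Nirenberg~\cite{JN} considered functions on a cube that satisfy
\[
\sup \sum_i \abs{Q_i} \biggl( \dashint_{Q_i} \abs{f-f_{Q_i}} \biggr)^q < \infty ,
\]
where $1<q<\infty$ and $\{Q_i\}_i$ runs over the disjoint families of subcubes.
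They proved that such functions are in weak $L^q$.
A time-dependent version of $\mathrm{BMO}$ arose in Moser's work on the parabolic Harnack inequality~\cite{Moser,Moser2}.
Proofs of the corresponding exponential estimate were later given by Fabes and Garofalo~\cite{FG}, Aimar~\cite{Aimar}, and Kinnunen, Myyryl\"ainen and Yang~\cite{KMY}.
Recently Kong, Yang and Yuan~\cite{KYY} found a stopping time argument for a one-sided parabolic $\mathrm{BMO}$ condition.

For finite $q$, Berkovits~\cite{Berkovits} treated a one-sided condition on Euclidean cubes by adapting the good lambda argument of~\cite{ABKY}.
Myyryl\"ainen and Yang~\cite{MY} introduced the condition
\[
\sup \sum_i \abs{R_i^+(\gamma)} \inf_{c\in\mathbb R}
\Biggl( \dashint_{R_i^+(\gamma)} (f-c)_+^r + \dashint_{R_i^-(\gamma)} (f-c)_-^r \Biggr)^{\frac qr} < \infty
\]
for disjoint parabolic rectangles $R_i$ whose upper and lower parts are separated by a time lag $\gamma$.
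Their main results are weak $L^q$ estimates with a larger time lag \cite[Theorem~3.1]{MY} and with an arbitrary positive one \cite[Theorem~4.1]{MY}.
For the first, they build a Calder\'on--Zygmund decomposition adapted to a noninteger scaling exponent, extract disjoint lower parts, and compare the decompositions at two levels through a sharp maximal function.
For the second, they construct a family of chains and then extend and shift the chains until their ends coincide.
We are not aware of another proof of these theorems.

This note proves both of them, as Theorems~\ref{thm:local} and~\ref{thm:lag}, from a single observation about the level sets of $f$.
Let time scale as the $p$th power of length in $\mathbb R^n$, and suppose that $f\ge\lambda$ on a set of measure $m$.
Lemma~\ref{lem:double} produces a set of measure $2m$ on which $f\ge\lambda-K\norm f m^{-1/q}$ and which reaches at most $Km^{p/(n+p)}$ further into the past.
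We repeat this until the set has a fixed size, at which point Chebyshev's inequality applies.
The total loss in the level is comparable to the first loss, and this gives the weak type bound.
The total loss in time is comparable to the last loss, so it fits into any prescribed time lag.
Apart from elementary measure theory, we use only the Vitali covering lemma and the Lebesgue density theorem.
The restrictions $r\le1$ in both theorems of~\cite{MY}, and $\gamma>0$ in the second, are not needed.

The ingredients have well-known predecessors.
Comparing the levels that correspond to the measures $m$ and $2m$ is the rearrangement method of Bennett, DeVore and Sharpley~\cite{BDS} and Bagby and Kurtz~\cite{BK}; see \cite{LP,Milman} for its use in time-independent self-improving inequalities.
Stopping at a prescribed density and then applying the Vitali lemma is the growing ink spots argument of Krylov and Safonov~\cite{KS}, in a form close to that of Wang~\cite{Wang}.
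The idea of bounding the leakage in time by the size of the selected rectangles appears in Imbert and Silvestre \cite[Corollary~10.2]{IS}.
Chains along a segment are standard for parabolic Harnack inequalities and go back to~\cite{Moser}; chains for parabolic $\mathrm{BMO}$ are studied in~\cite{Saari,KMY}.
Our contribution is to combine these ideas in Lemmas~\ref{lem:double} and~\ref{lem:iterate}.
No result from the works cited in this section is used in the proofs.

\section{Definitions and basic properties}

Fix $1<p<\infty$.
Points of $\mathbb R^{n+1}$ are written as $z=(x,t)$, and $Q(x,L)=\{y\in\mathbb R^n:\norm{y-x}_\infty\le L\}$.
We write $\abs E$ for Lebesgue measure, $\dashint_E$ for the average over $E$, and $u_\pm=\max\{\pm u,0\}$.
The two definitions below are those of~\cite{MY}.

\begin{definition}
The parabolic rectangle with center $(x,t)$ and edge length $L>0$ is the set $R=R(x,t,L)=Q(x,L)\times(t-L^p,t+L^p)$.
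For $-1<\gamma<1$, let
\[
R^+(\gamma)=Q(x,L)\times(t+\gamma L^p,t+L^p)
\quad\text{and}\quad
R^-(\gamma)=Q(x,L)\times(t-L^p,t-\gamma L^p).
\]
\end{definition}

\begin{definition}
Let $U$ be a parabolic rectangle or a cylinder $\Omega_T=\Omega\times(0,T)$ over a domain $\Omega\subset\mathbb R^n$.
Let $0\le\gamma<1$, $1<q<\infty$ and $0<r<q$.
For $f\in L^r_{\mathrm{loc}}(U)$ and a parabolic rectangle $P\subset U$, set
\begin{equation}\label{eq:osc}
\omega(P)=\inf_{c\in\mathbb R}\Biggl(\dashint_{P^+(\gamma)}(f-c)_+^r+\dashint_{P^-(\gamma)}(f-c)_-^r\Biggr)^{\frac1r}.
\end{equation}
The space $PJN^+_{q,\gamma,r}(U)$ consists of those $f$ for which
\begin{equation}\label{eq:norm}
\norm f_{PJN^+_{q,\gamma,r}(U)}^q=\sup\sum_i\abs{P_i^+(\gamma)}\,\omega(P_i)^q
\end{equation}
is finite. Here $\{P_i\}_i$ ranges over the finite or countable disjoint families of parabolic rectangles in $U$.
\end{definition}

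By Fatou's lemma, the expression minimized in~\eqref{eq:osc} is lower semicontinuous in $c$ and tends to infinity as $\abs c\to\infty$.
Hence the infimum is attained.
We let $c_P$ be any minimizer and call it a minimal constant.

The main theorems concern $U=R(x_0,t_0,L)$.
The change of variables $(x,t)\mapsto(x_0+Lx,t_0+L^pt)$ preserves averages and rescales measures and the quantity~\eqref{eq:norm} by the same factor.
Thus, in all the lemmas and in the proofs of the theorems, we assume that
\[
R=R(0,0,1),\qquad f\in PJN^+_{q,\gamma,r}(R),\qquad \norm f=\norm f_{PJN^+_{q,\gamma,r}(R)} .
\]
Then $R^+(\tau)=R\cap\{t>\tau\}$.
Moreover, the function $-f(x,-t)$ has the same norm as $f$, and $-c_P$ is its minimal constant on the reflection of $P$.
This turns estimates on upper parts into estimates on lower parts.
A family consisting of one rectangle $P\subset R$ gives
\begin{equation}\label{eq:single}
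\omega(P)\le\norm f\,\abs{P^+(\gamma)}^{-\frac1q}.
\end{equation}

\begin{lemma}\label{lem:cheb}
Let $P\subset R$ be a parabolic rectangle, $\delta>0$ and $\lambda\in\mathbb R$.
\begin{enumerate}
\item[(i)] If $\abs{P^+(\gamma)\cap\{f\ge\lambda\}}\ge\delta\abs{P^+(\gamma)}$, then $\lambda\le c_P+\delta^{-1/r}\omega(P)$.
\item[(ii)] We have $\abs{P^-(\gamma)\cap\{f<c_P-\delta^{-1/r}\omega(P)\}}\le\delta\abs{P^-(\gamma)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Chebyshev's inequality to each of the two averages in~\eqref{eq:osc} with $c=c_P$.
\end{proof}

For $z=(x,t)$ we also write $B(z,\ell)=R(x,t,\ell)$, since up to its boundary this set is the ball of radius $\ell$ in the metric $\max\{\norm{x-y}_\infty,\abs{t-s}^{1/p}\}$.
Its measure is $2^{n+1}\ell^{n+p}$, so Lebesgue measure is doubling in this metric.
We may therefore use the following two facts \cite[Theorems~1.2 and~1.8]{Heinonen}.
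\begin{itemize}
\item \emph{Vitali covering lemma.} Any family of parabolic rectangles with bounded edge lengths has a countable disjoint subfamily $\{B(w_i,\ell_i)\}_i$ such that the closures of the sets $B(w_i,5\ell_i)$ cover the union of the family.
\item \emph{Lebesgue density theorem.} If $E$ is measurable, then $\abs{E\cap B(z,\ell)}/\abs{B(z,\ell)}\to1$ as $\ell\to0$ for almost every $z\in E$. We call these $z$ density points.
\end{itemize}

Throughout, let
\[
a=\Bigl(\frac{1-\gamma}2\Bigr)^{\frac1p}<1
\quad\text{and}\quad
\theta=\frac p{n+p}.
\]
Note that $\abs{P^\pm(\gamma)}=a^p\abs P$.
The next lemma takes care of points near the boundary of $R$.

\begin{lemma}\label{lem:place}
Let $z=(x,t)\in R$ and $\ell>0$ satisfy $t-2\ell^p>-1$.
There is a parabolic rectangle $P\subset R^+(t-2\ell^p)$ with edge length $\ell$ such that $R\cap B(z,a\ell)\subset P^+(\gamma)$.
\end{lemma}

\begin{proof}
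Since $\ell<1$, the box $Q(0,1)\cap Q(x,a\ell)$ lies in some cube $Q(y,\ell)\subset Q(0,1)$.
Let $T=\min\{t+(a\ell)^p,1\}$ and $P=Q(y,\ell)\times(T-2\ell^p,T)$.
The time interval of $P^+(\gamma)$ is $(T-2(a\ell)^p,T)$, and it contains $(t-(a\ell)^p,T)$.
\end{proof}

\section{The parabolic John--Nirenberg inequality}

In this section we prove the weak type estimate with a time lag larger than the one in the hypothesis.
For $r\le1$ it is \cite[Theorem~3.1]{MY}.

\begin{theorem}\label{thm:local}
Let $R$ be a parabolic rectangle, $0\le\gamma<\alpha<1$, $1<q<\infty$ and $0<r<q$.
There is $C=C(n,p,q,r,\gamma,\alpha)$ such that, for all $f\in PJN^+_{q,\gamma,r}(R)$, every minimal constant $c_R$, all $\lambda>0$ and both choices of sign,
\[
\abs{R^\pm(\alpha)\cap\{(f-c_R)_\pm>\lambda\}}\le C\,\frac{\norm f_{PJN^+_{q,\gamma,r}(R)}^q}{\lambda^q}.
\]
\end{theorem}

The main step is the following doubling property of superlevel sets.

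\begin{lemma}\label{lem:double}
There is $K=K(n,p,r,\gamma)>0$ with the following property.
Let $m>0$, $\lambda\in\mathbb R$ and $-1+Km^\theta<\tau<1$.
If $\abs{R^+(\tau)\cap\{f\ge\lambda\}}\ge m$, then
\[
\bigl\lvert R^+(\tau-Km^\theta)\cap\{f\ge\lambda-K\norm f m^{-\frac1q}\}\bigr\rvert\ge2m .
\]
\end{lemma}

\begin{proof}
Set
\[
\varepsilon=\frac{a^p}{5\cdot6^{n+p}}
\quad\text{and}\quad
K=\max\bigl\{2(\varepsilon a^{n+p})^{-\theta},\ (\varepsilon a^n)^{-\frac1r}+2^{\frac1r}\bigr\}.
\]
Choose $E\subset R^+(\tau)\cap\{f\ge\lambda\}$ with $\abs E=m$, and let $z\in E$ be a density point.
The density of $E$ in $B(z,a\ell)$ is continuous in $\ell$, tends to $1$ as $\ell\to0$, and tends to $0$ as $\ell\to\infty$.
Let $\ell_z$ be the largest $\ell$ for which it equals $\varepsilon$.
Then $\varepsilon(a\ell_z)^{n+p}\le m$, and so $2\ell_z^p\le Km^\theta$.
Lemma~\ref{lem:place} gives a parabolic rectangle $P_z\subset R^+(\tau-Km^\theta)$ with edge length $\ell_z$ such that $z\in P_z$ and
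\begin{equation}\label{eq:dense}
\abs{E\cap P_z^+(\gamma)}\ge\abs{E\cap B(z,a\ell_z)}=\varepsilon a^{n+p}\abs{P_z}=\varepsilon a^n\abs{P_z^+(\gamma)}.
\end{equation}

Apply the Vitali covering lemma to the rectangles $P_z$, and denote the disjoint subfamily by $P_i=P_{z_i}$.
Since $z_i\in P_i$, the sets $B(z_i,6\ell_{z_i})$ cover almost all of $E$.
By the maximality of $\ell_{z_i}$, the density of $E$ in each of them is at most $\varepsilon$.
Hence
\[
m\le\sum_i\abs{E\cap B(z_i,6\ell_{z_i})}\le6^{n+p}\varepsilon\sum_i\abs{P_i}=\frac15\sum_i\abs{P_i^+(\gamma)}.
\]
Discard those $P_i$ for which $\omega(P_i)>\norm f m^{-1/q}$.
By~\eqref{eq:norm}, their upper parts have total measure at most $m$.
Thus the upper parts of the remaining rectangles have total measure at least $4m$, and so do their lower parts.

Let $P_i$ be a remaining rectangle.
By~\eqref{eq:dense} and Lemma~\ref{lem:cheb}(i), we have $c_{P_i}\ge\lambda-(\varepsilon a^n)^{-1/r}\omega(P_i)$.
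By Lemma~\ref{lem:cheb}(ii) with $\delta=\frac12$, it follows that
\[
f\ge c_{P_i}-2^{\frac1r}\omega(P_i)\ge\lambda-K\norm f m^{-\frac1q}
\]
on at least half of $P_i^-(\gamma)$.
These halves are disjoint subsets of $R^+(\tau-Km^\theta)$ with total measure at least $2m$.
\end{proof}

Iteration turns a set of any positive measure into a set of a fixed size.

\begin{lemma}\label{lem:iterate}
Let $-1<\beta<\alpha<1$.
There are $m_0=m_0(n,p,r,\gamma,\alpha-\beta)>0$ and $C_0=C_0(n,p,q,r,\gamma)$ such that, if $\lambda\in\mathbb R$ and $\abs{R^+(\alpha)\cap\{f\ge\lambda\}}\ge m>0$, then
\[
\bigl\lvert R^+(\beta)\cap\{f\ge\lambda-C_0\norm f m^{-\frac1q}\}\bigr\rvert\ge m_0 .
\]
\end{lemma}

\begin{proof}
Define $m_0$ by $Km_0^\theta=(1-2^{-\theta})(\alpha-\beta)$, and let $k\ge0$ be the least integer with $2^km\ge m_0$.
Apply Lemma~\ref{lem:double} successively with the measures $m,2m,\dots,2^{k-1}m$.
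The total loss in time is
\[
K\sum_{j=0}^{k-1}(2^jm)^\theta\le\frac{Km_0^\theta}{1-2^{-\theta}}=\alpha-\beta ,
\]
so every application is permitted and the final set lies in $R^+(\beta)$.
The total loss in the level is
\[
K\norm f\sum_{j=0}^{k-1}(2^jm)^{-\frac1q}\le\frac K{1-2^{-1/q}}\,\norm f m^{-\frac1q}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By reflection it is enough to consider the upper sign.
Let $m=\abs{R^+(\alpha)\cap\{f>c_R+\lambda\}}$ and assume that $m>0$.
Lemma~\ref{lem:iterate} with $\beta=\gamma$ shows that $f\ge c_R+\lambda-C_0\norm f m^{-1/q}$ on a subset of $R^+(\gamma)$ of measure at least $m_0$.
Use Lemma~\ref{lem:cheb}(i) with $P=R$ and $\delta=m_0/\abs{R^+(\gamma)}$, and then~\eqref{eq:single} together with $m\le\abs{R^+(\gamma)}$.
This gives
\[
\lambda\le C_0\norm f m^{-\frac1q}+\delta^{-\frac1r}\omega(R)\le\bigl(C_0+\delta^{-\frac1r}\bigr)\norm f m^{-\frac1q},
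\]
which is the claim.
\end{proof}

\section{A straight chain and the time lag}

Lemma~\ref{lem:iterate} does not require $\beta\ge\gamma$.
To obtain any positive time lag, we therefore only have to modify the last step of the previous proof.
The following result contains \cite[Theorem~4.1]{MY}, where $0<\gamma<1$, $\rho,\sigma\le\gamma$ and $r\le1$.

\begin{theorem}\label{thm:lag}
Let $R$ be a parabolic rectangle, $0\le\gamma<1$, $1<q<\infty$ and $0<r<q$.
Let $\rho,\sigma\in(-1,1)$ satisfy $\rho+\sigma>0$.
There is $C=C(n,p,q,r,\gamma,\rho+\sigma)$ such that for every $f\in PJN^+_{q,\gamma,r}(R)$ one can find $c\in\mathbb R$ with
\[
\abs{R^+(\rho)\cap\{(f-c)_+>\lambda\}}+\abs{R^-(\sigma)\cap\{(f-c)_->\lambda\}}
\le C\,\frac{\norm f_{PJN^+_{q,\gamma,r}(R)}^q}{\lambda^q}
\]
for all $\lambda>0$.
\end{theorem}

We first compare the minimal constants of two small rectangles.
This is the only place where $p>1$, rather than $p\ge1$, is needed.

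\begin{lemma}\label{lem:chain}
Let $\eta>0$ and $\ell=\min\{(1-\gamma)/2,(\eta/6)^{1/(p-1)}\}$.
Let $P_0$ and $P=P_0+(h,s)$ be parabolic rectangles in $R$ with edge length $\ell$, where $h\in\mathbb R^n$ and $s\ge\eta$.
Then $c_P\le c_{P_0}+C\norm f$ with $C=C(n,p,q,r,\gamma,\eta)$.
\end{lemma}

\begin{proof}
Let $N=\lfloor s/((1+\gamma)\ell^p)\rfloor$.
Since $6\ell^{p-1}\le s\le2$, we have $2/\ell\le 3/\ell-1\le N\le2/\ell^p$.
The rectangles $P_k=P_0+\frac kN(h,s)$, $k=0,\dots,N$, lie in $R$ by convexity, and $P_N=P$.
The set $P_{k+1}^-(\gamma)$ is the translate of $P_k^+(\gamma)$ by the vector $(h/N,\,s/N-(1+\gamma)\ell^p)$, where
\[
\frac{\norm h_\infty}N\le\frac2N\le\ell
\quad\text{and}\quad
0\le\frac sN-(1+\gamma)\ell^p\le\frac{2\ell^p}N\le\ell^{p+1}\le\frac{1-\gamma}2\,\ell^p .
\]
In each coordinate the translation is at most half of the corresponding side of $P_k^+(\gamma)$.
Hence $\abs{P_k^+(\gamma)\cap P_{k+1}^-(\gamma)}\ge2\delta\abs{P_k^+(\gamma)}$ with $\delta=2^{-n-2}$.
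By Lemma~\ref{lem:cheb}(ii), we have $f\ge c_{P_{k+1}}-\delta^{-1/r}\omega(P_{k+1})$ on at least half of this intersection.
Now Lemma~\ref{lem:cheb}(i) and~\eqref{eq:single} give
\[
c_{P_{k+1}}-c_{P_k}\le\delta^{-\frac1r}\bigl(\omega(P_k)+\omega(P_{k+1})\bigr)\le2\delta^{-\frac1r}\abs{P_0^+(\gamma)}^{-\frac1q}\norm f .
\]
Summing over $k=0,\dots,N-1$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lag}]
Write $\rho=t_0+2\eta$ and $-\sigma=t_0-2\eta$, so that $\eta=(\rho+\sigma)/4>0$.
Let $\ell$ be as in Lemma~\ref{lem:chain}, and note that $\ell^p\le\eta/12$.
Set $P_0=R(0,t_0,\ell)\subset R$ and $c=c_{P_0}$.
Replacing $f$ by $-f(x,-t)$ and interchanging $\rho$ and $\sigma$ reflects $P_0$ and changes $c$ to $-c$.
It is thus enough to estimate $m=\abs{R^+(\rho)\cap\{f>c+\lambda\}}$, and we may assume that $m>0$.

By Lemma~\ref{lem:iterate} with $\alpha=\rho$ and $\beta=t_0+\frac32\eta$, the set
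\[
E=R^+(\beta)\cap\{f\ge c+\lambda-C_0\norm f m^{-\frac1q}\}
\]
has measure at least $m_0$.
Cover $R^+(\beta)$ by at most $M=M(n,p,\gamma,\eta)$ sets $B(z,a\ell)$ with $z\in R^+(\beta)$.
One of them meets $E$ in measure at least $m_0/M$.
Lemma~\ref{lem:place} then gives a parabolic rectangle $P\subset R^+(t_0+\eta)$ with edge length $\ell$ and $\abs{E\cap P^+(\gamma)}\ge m_0/M$.
By Lemma~\ref{lem:cheb}(i), \eqref{eq:single} and Lemma~\ref{lem:chain},
\[
c+\lambda-C_0\norm f m^{-\frac1q}\le c_P+C\norm f\le c+C'\norm f ,
\]
where $C$ and $C'$ depend only on $n,p,q,r,\gamma$ and $\eta$.
Since $m\le\abs R=2^{n+1}$, we conclude that $\lambda\le(C_0+2^{(n+1)/q}C')\norm f m^{-1/q}$.
\end{proof}

For completeness we record the consequence \cite[Corollary~4.2]{MY}, which is derived from the weak type estimate as in that paper.

\begin{corollary}
Let $0<\gamma,\rho<1$, $1<q<\infty$ and $0<r,s<q$.
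Then $PJN^+_{q,\gamma,r}(\Omega_T)=PJN^+_{q,\rho,s}(\Omega_T)$, and the norms are comparable with constants depending only on $n,p,q,r,s,\gamma$ and $\rho$.
\end{corollary}

\begin{proof}
Let $f\in PJN^+_{q,\gamma,r}(\Omega_T)$.
For a parabolic rectangle $R\subset\Omega_T$, write $A(R)=\norm f^q_{PJN^+_{q,\gamma,r}(R)}$.
Theorem~\ref{thm:lag} with $\sigma=\rho$ gives $c\in\mathbb R$ such that
\[
\int_{R^\pm(\rho)}(f-c)_\pm^s
\le\int_0^\infty s\lambda^{s-1}\min\bigl\{\abs{R^+(\rho)},\,CA(R)\lambda^{-q}\bigr\}\,d\lambda
\le C'\abs{R^+(\rho)}^{1-\frac sq}A(R)^{\frac sq}.
\]
Every point of $\Omega_T$ is interior to some $R^+(\rho)$ and to some $R^-(\rho)$, so $f\in L^s_{\mathrm{loc}}(\Omega_T)$.
The estimate also shows that the contribution of $R$ to $\norm f^q_{PJN^+_{q,\rho,s}(\Omega_T)}$ is at most $(2C')^{q/s}A(R)$.
For disjoint rectangles $R_i$, \eqref{eq:norm} implies that $\sum_iA(R_i)\le\norm f^q_{PJN^+_{q,\gamma,r}(\Omega_T)}$.
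This proves one inequality, and the other follows by interchanging $(\gamma,r)$ and $(\rho,s)$.
\end{proof}

\end{document}
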